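\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Knotting in 4 and 5 dimensions from the belt trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Kim, Nahm, and Tatsuoka: the 5-sphere contains infinitely many distinct 3-knots on which the height function has only four critical points. In place of barbell diffeomorphisms we use twists of the 4-sphere given by an explicit formula, a form of Dirac's belt trick.

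The complement of our $n$th knot has second homotopy group $\ZZ[t^{\pm1}]/(1-n(t-t^{-1})^2)$. The calculation comes down to the degrees of two maps from a disk to the Riemann sphere. Knotted handlebodies of every positive genus follow as a corollary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Budney and Gabai \cite{BG} found 3-balls in $S^4$ that share a boundary but are not isotopic rel.\ $\partial$, and they predicted \cite[Conjecture~11.3]{BG} the same behavior for handlebodies of each genus. Hughes, Kim, and Miller \cite{HKM} confirmed this in genus at least two, by cutting a nontrivial 3-knot in $S^5$ into two handlebodies along a level set of the height function. In genus one this method calls for a nontrivial 3-knot with just four critical points. Kuiper \cite[Section~10]{Kui} had asked whether such a knot exists; one dimension lower there is none, by Scharlemann \cite{Sch}. Kim, Nahm, and Tatsuoka \cite{KNT} recently built infinitely many, using the barbell diffeomorphisms of \cite{BG}.

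In this paper, we give an elementary proof of their theorem \cite[Theorem~1.1]{KNT}.

\begin{thm}[3-knots with four critical points; Theorem~\ref{thm:knots}]\label{thm:main}
Infinitely many isotopy classes of smooth embeddings $S^3\hookrightarrow S^5$ contain an embedding on which the standard height function of $S^5$ is Morse with exactly four critical points.
\end{thm}

As in \cite{KNT}, the two halves of these knots give knotted handlebodies.

\begin{cor}[Knotted handlebodies; Subsection~\ref{sub:handlebodies}]\label{cor:main}
For every $g\ge1$, some genus $g$ surface in $S^4$ bounds infinitely many handlebodies, all with the same compressing curves, no two of which are isotopic rel.\ $\partial$, either in $S^4$ or after being pushed into $B^5$.
\end{cor}

The idea is as follows. A rotation through $4\pi$ is a null-homotopic loop in $SO(3)$, and for this reason even powers of a Dehn twist on the unknotted torus $T$ extend over $S^4$. The extension involves the choice of an arc in a 3-ball. An arc that winds $m$ times gives a diffeomorphism $\tau_m$ which performs $2m$ Dehn twists on $T$. Thus $\tau_2$ and $\tau_1^2$ act in the same way on $H_1(T)$. Our main observation is that they act differently on $\pi_2(S^4\setminus T)$. The knots are built from the powers of $\tau_2\tau_1^{-2}$.

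\begin{rem}[Comparison with \cite{KNT}]
We keep the outline of \cite{KNT}: move two solid tori by diffeomorphisms of $(S^4,T)$, push them to opposite sides of the equator of $S^5$, and compute $\pi_2$ of the complement. The proof there has three technical parts, and we need none of them.
\begin{enumerate}
\item Barbell diffeomorphisms, and their description by tubing, are replaced by the formula~\eqref{eq:twist}.
\item The mod $2$ count of equivariant intersections in a handle diagram of the universal cover is replaced by the degrees of the two maps~\eqref{eq:degrees}. This gives the answer over $\ZZ$.
\item The 5-dimensional handle decompositions and the gluing lemma of \cite[Appendix~A]{KNT}, which invokes the uniqueness of the smooth structure on $S^5$, are replaced by a cover of the knot complement by three open sets (Claim~\ref{claim:pi2}).
\end{enumerate}
Our proof uses only textbook topology. We do not treat the results of \cite{KNT} on links, splitting spheres, or other manifolds.
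\end{rem}

\begin{rem}[Origins of the twists]
The ingredients of $\tau_m$ are classical. Spinning an arc is due to Artin \cite{Art}. On the boundary of a neighborhood of the spun arc, $\tau_m$ is the square of Gluck's map, and the use of a circle action to extend that map over a knot exterior goes back to \cite{Glu,Gor}. Montesinos \cite{Mon} determined which mapping classes of $T$ extend over $S^4$, and the pair of spheres $P\cup Q$ below is his standard twin. What we add is the computation in Lemma~\ref{lem:action} and its application.
\end{rem}

\subsection{Organization}
Section~\ref{sec:twists} defines the twists and computes their action on homology. Subsection~\ref{sub:knots} proves Theorem~\ref{thm:main}, and Subsection~\ref{sub:handlebodies} deduces Corollary~\ref{cor:main}.

\subsection{Conventions}
Manifolds and embeddings are smooth, and homology has integer coefficients. We write $\Lambda=\ZZ[t^{\pm1}]$, $\Chat=\CC\cup\{\infty\}$, and $D^2$ for the unit disk in $\CC$. A map and the map it induces on homology have the same name.

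\section{Belt twists}\label{sec:twists}

In this section we first describe the complement of the unknotted torus. We then define the diffeomorphisms $\tau_m$ and find how they act on it.

\begin{defn}[Standard objects]
Let $S^4$ be the unit sphere in $\CC\times\CC\times\RR$, with coordinates $(z,w,x)$. It contains the torus, solid torus, and 2-spheres
\[
T=\{x=0,\ |w|=|z|\},\quad H=\{x=0,\ |w|\le|z|\},\quad P=\{z=0\},\quad Q=\{w=0\}.
\]
Put $Z=S^4\setminus T$. Let $\lambda,\mu\in H_1(T)$ be the classes of a $z$-circle and a $w$-circle, so that $\mu$ is the meridian of $H$. The involution $\sigma(z,w,x)=(w,z,x)$ preserves $T$ and exchanges $P$ with $Q$ and $\lambda$ with $\mu$.
\end{defn}

\begin{lem}\label{lem:retract}
$S^4\setminus H$ deformation retracts onto $P$, and $Z$ deformation retracts onto $P\cup Q$.
\end{lem}

\begin{proof}
For the first statement, shrink $z$ to $0$. For the second, decrease $|z|$ and $|w|$ at the same rate, keeping their arguments, until one of them vanishes. This does not change the pair $(|z|-|w|,x)$, which is nonzero exactly on $Z$. In both cases, rescale to stay on $S^4$.
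\end{proof}

The spheres $P$ and $Q$ meet in the two points $(0,0,\pm1)$. Hence $\pi_1(Z)\cong\ZZ$, and the universal cover $\wt Z$ deformation retracts onto an infinite chain of spheres
\[
\cdots,\ P_{-1},\ Q_{-1},\ P_0,\ Q_0,\ P_1,\ Q_1,\ \cdots
\]
in which $Q_j$ meets $P_j$ over $(0,0,-1)$ and meets $P_{j+1}$ over $(0,0,1)$. Let $t$ be the deck transformation that raises indices by one. Then $H_2(\wt Z)$ is the free $\Lambda$-module on $[P_0]$ and $[Q_0]$.

Let $B^3$ be the unit ball in $\CC\times\RR$. The projection $q\colon S^4\to B^3$, $q(z,w,x)=(w,x)$, is the orbit map of the circle action that rotates $z$. The torus $T$ is the preimage of the circle $C=\{x=0,\ |w|^2=1/2\}$. The fixed sphere $P$ maps bijectively to $\partial B^3$, and we orient it as this boundary. The \emph{spin} of a path $\gamma\colon[0,1]\to B^3$ with ends on $\partial B^3$ is the map of a 2-sphere given by
\[
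(s,\theta)\longmapsto\bigl(\sqrt{1-|\gamma(s)|^2}\,e^{i\theta},\ \gamma(s)\bigr).
\]
We orient $Q$ as the spin of the upward diameter $d=\{w=0\}$.

Fix $m\ge1$. Let $\gamma$ be a path that climbs $d$ a total of $m$ times, returning to the bottom along $\partial B^3$ between successive climbs. Perturb $\gamma$, keeping its ends on $\partial B^3$, to a properly embedded arc $a$ that is transverse to $\partial B^3$ and misses $C\cup d$. Let $N=[0,1]\times D^2$ be a tubular neighborhood of $a$ that also misses $C\cup d$, with positively oriented coordinates $(s,\zeta)$ and with $s$ increasing along $a$. We need two facts about $N$.

First, $q^{-1}(N)\cong\Chat\times D^2$. Indeed, on $N$ the function $|z|^2=1-|w|^2-x^2$ is $s(1-s)$ times a smooth positive function. After rescaling $z$, the set $q^{-1}(N)$ is therefore the product of the round sphere $\{|z|^2=s(1-s)\}$ with $D^2$. Use the stereographic coordinate $v=z/(1-s)$ on this sphere. Then the circle acts by rotating $v$, the core $\Chat\times0$ is the spin of $a$, and $P$ meets $q^{-1}(N)$ in the two disks $0\times D^2$ and $\infty\times D^2$. The orientation of $P$ is opposite to that of $D^2$ on the first disk, and agrees with it on the second.

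Second, $\zeta/|\zeta|$ extends from $N\setminus a$ to a smooth map $u\colon B^3\setminus a\to S^1$. This is because $H^1(B^3\setminus a)\to H^1(N\setminus a)$ is an isomorphism, by Mayer--Vietoris. The degree of $u$ on $C$ is the intersection number of $a$ with the flat disk bounded by $C$, which is $m$.

\begin{defn}[Belt twist]
Choose a smooth function $b=b(\zeta)\ge0$ on $D^2$ which equals $1$ near $0$ and vanishes for $|\zeta|\ge1/2$. The \emph{belt twist} $\tau_m\colon S^4\to S^4$ is given by
\begin{equation}\label{eq:twist}
\begin{aligned}
\tau_m(z,w,x)&=\bigl(u(w,x)^2z,\ w,\ x\bigr)&&\text{outside }q^{-1}(N),\\
\tau_m(v,\zeta)&=\Bigl(\frac{\zeta v-b}{bv+\bar\zeta},\ \zeta\Bigr)&&\text{on }q^{-1}(N).
\end{aligned}
\end{equation}
\end{defn}

The M\"obius transformation in the second line has determinant $|\zeta|^2+b^2>0$. For $|\zeta|\ge1/2$ it is multiplication by $\zeta/\bar\zeta=u^2$, so the two formulas agree there. Hence $\tau_m$ is a diffeomorphism. It preserves $T$, which is a union of orbits outside $q^{-1}(N)$. (The second line is the belt trick: it contracts the $4\pi$ rotation of $\Chat$.)

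The circle action has fixed points in $Z$, so it lifts to $\wt Z$. The simply connected set $q^{-1}(N)$ lifts to disjoint copies of itself. So the formulas~\eqref{eq:twist} also define a lift $\wt\tau_m\colon\wt Z\to\wt Z$, which commutes with $t$.

\begin{lem}\label{lem:action}
On $H_1(T)$ we have $\tau_m\lambda=\lambda$ and $\tau_m\mu=\mu+2m\lambda$. On $H_2(\wt Z)$ we have
\begin{equation}\label{eq:action}
\wt\tau_m[Q_0]=[Q_0],\qquad \wt\tau_m[P_0]=[P_0]+p_m[Q_0],\qquad\text{where}\quad p_m=\sum_{j=-m}^{m-1}t^j.
\end{equation}
\end{lem}

\begin{proof}
The statement about $T$ holds because $u^2$ has degree $2m$ on $C$. The sphere $Q$ misses $q^{-1}(N)$, so $\wt\tau_m$ just rotates each latitude of $Q_0$ and fixes $[Q_0]$.

Let $N_j\subset\wt Z$ be the lift of $q^{-1}(N)$ whose disk $0\times D^2$ lies in $P_j$. The spin of $a$ is homotopic in $Z$ to the spin of $\gamma$, through maps that send both poles into $P$. The parts of $\gamma$ in $\partial B^3$ spin to arcs in $P$. So the lift of the spin of $\gamma$ that starts in $P_j$ runs over $Q_j$, along an arc in $P_{j+1}$, over $Q_{j+1}$, and so on, and ends in $P_{j+m}$. Consequently the disk $\infty\times D^2$ of $N_j$ lies in $P_{j+m}$, and the core of $N_j$ has class
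\[
c_j=[Q_j]+\cdots+[Q_{j+m-1}].
\]

Now $\wt\tau_m$ fixes $P_0$ pointwise, except on the disk $\infty\times D^2$ in $N_{-m}$ and the disk $0\times D^2$ in $N_0$. Each of these disks changes by a multiple of the corresponding core. With the orientation of $D^2$, the multiple is the degree of the $\Chat$-coordinate of its image, as a map $D^2/\partial D^2\to\Chat$. By~\eqref{eq:twist}, the two maps are respectively
\begin{equation}\label{eq:degrees}
\zeta\longmapsto\zeta/b\qquad\text{and}\qquad\zeta\longmapsto-b/\bar\zeta.
\end{equation}
The first takes the value $0$ only at $\zeta=0$, near which it is $v=\zeta$, so it has degree $1$. The second takes the value $\infty$ only at $\zeta=0$, near which it is $1/v=-\bar\zeta$, so it has degree $-1$. But $P_0$ induces the opposite orientation on the second disk, so both contributions are positive:
\[
\wt\tau_m[P_0]=[P_0]+c_{-m}+c_0=[P_0]+p_m[Q_0].\qedhere
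\]
\end{proof}

\section{3-knots in $S^5$ and handlebodies in $B^5$}

Throughout this section, $(y,h)\in S^4\times[-1,1]$ denotes the point $(\sqrt{1-h^2}\,y,h)$ of $S^5$. Thus $h$ is the standard height function.

\subsection{Knots with four critical points}\label{sub:knots}

We begin by fixing a way to push solid tori off the equator. On $H$, put
\[
\rho=\tfrac1{10}(1-2|w|^2)\bigl(2+\cos(\arg z)\bigr),\qquad \ell=-1/\log\rho,
\]
with $\ell=0$ on $T$. Then $\ell\colon H\to[0,1)$ is continuous, and it is smooth and positive on the interior. For diffeomorphisms $g_-,g_+$ of the pair $(S^4,T)$, let
\[
Y(g_-,g_+)=\{(g_-(y),-\ell(y)):y\in H\}\ \cup\ \{(g_+(y),\ell(y)):y\in H\}\ \subset S^5.
\]

\begin{lem}\label{lem:morse}
$Y=Y(g_-,g_+)$ is a smooth 3-manifold, made of two solid tori with common boundary $T$ and meridians $g_-\mu$ and $g_+\mu$. The function $h|_Y$ is Morse, with exactly four critical points.
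\end{lem}

\begin{proof}
The function $\rho$ vanishes exactly on $T$ and is regular there, so $\rho\circ g_\pm^{-1}$ is the second coordinate of a collar $\kappa_\pm\colon T\times[0,\varepsilon)\to g_\pm H$ with $\kappa_\pm(y,0)=y$. Near the equator, $Y$ is parametrized by
\[
(y,h)\longmapsto\bigl(\kappa_\pm(y,e^{-1/|h|}),\ h\bigr),\qquad y\in T,\quad \pm h\ge0.
\]
This agrees to infinite order with $(y,h)\mapsto(y,h)$ along $h=0$. So $Y$ is smooth there and transverse to the equator. Elsewhere each half of $Y$ is a smooth graph, on which the critical points of $h$ are those of $\rho$. There are two of these, at $w=0$ and $z=\pm1$, and both are nondegenerate.
\end{proof}

\begin{thm}\label{thm:knots}
Let $\varphi=\tau_2\tau_1^{-2}$, and for $n\in\ZZ$ let $Y_n=Y(\varphi^n,\sigma\tau_1)$. Then $Y_n$ is a 3-knot with four critical points, $\pi_1(S^5\setminus Y_n)\cong\ZZ$, and
\[
\pi_2(S^5\setminus Y_n)\cong\Lambda/(f_n),\qquad f_n=1-n(t-t^{-1})^2.
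\]
No two of the $Y_n$ have homeomorphic complements. In particular, no two are isotopic.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:action}, $\varphi^n\mu=\mu$ and $\sigma\tau_1\mu=\lambda+2\mu$. These classes form a basis of $H_1(T)$. So Lemma~\ref{lem:morse} shows that $Y_n$ is diffeomorphic to $S^3$ and has four critical points. The following claim describes its complement.

\begin{claim}\label{claim:pi2}
Let $X=S^5\setminus Y(g_-,g_+)$, and let $\wt g_\pm$ be any lifts of $g_\pm$ to $\wt Z$. Then $Z\hookrightarrow X$ is an isomorphism on $\pi_1$, and
\[
\pi_2(X)\cong H_2(\wt Z)\big/\bigl(\Lambda\,\wt g_-[P_0]+\Lambda\,\wt g_+[P_0]\bigr).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:pi2}]
Call a segment in $S^5$ \emph{vertical} if only $h$ varies along it. Let $U_0$ consist of the points, other than the poles, that are joined to the equator by a vertical segment in $X$. Let $U_\pm$ consist of the points with $\pm h>0$ that are joined to the pole $h=\pm1$ by a vertical segment in $X$. These three sets are open, and they cover $X$ because each half of $Y(g_-,g_+)$ is a graph.

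Sliding vertically deformation retracts $U_0$ onto $Z$, and contracts the disjoint sets $U_\pm$ to the poles. The intersection $U_0\cap U_\pm$ is the product of $S^4\setminus g_\pm H$ with an open interval, so by Lemma~\ref{lem:retract} it has the homotopy type of the 2-sphere $g_\pm P\subset Z$. Van Kampen's theorem now gives the statement about $\pi_1$. In the universal cover $\wt X$, the Mayer--Vietoris sequence shows that $H_2(\wt X)$ is the quotient of $H_2(\wt Z)$ by the classes of all lifts of $g_-P$ and $g_+P$. Finally, $\pi_2(X)\cong H_2(\wt X)$ by Hurewicz.
\end{proof}

It remains to write down the two relations. By~\eqref{eq:action}, the lift $\wt\varphi=\wt\tau_2\wt\tau_1^{-2}$ satisfies
\[
\wt\varphi^{\,n}[P_0]=[P_0]+n(p_2-2p_1)[Q_0]=[P_0]+n(t^{-2}-t^{-1}-1+t)[Q_0].
\]
The involution $\sigma$ lifts to a map $\wt\sigma$ that reflects the chain of spheres, exchanging $P_j$ with $Q_{-j}$. Since $\sigma^2$ is the identity, $\wt\sigma$ either preserves all their orientations or reverses them all. Hence
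\[
\wt\sigma\wt\tau_1[P_0]=\wt\sigma\bigl([P_0]+[Q_{-1}]+[Q_0]\bigr)=\pm\bigl([Q_0]+(1+t)[P_0]\bigr).
\]
The second relation sets $[Q_0]=-(1+t)[P_0]$. The first then says that $[P_0]$ is annihilated by
\[
1-n(1+t)(t^{-2}-t^{-1}-1+t)=1-n(t^{-2}-2+t^2)=f_n.
\]
Thus $\pi_2(S^5\setminus Y_n)\cong\Lambda/(f_n)$.

A homeomorphism between the complements of $Y_n$ and $Y_{n'}$ identifies the annihilators of their $\pi_2$, up to replacing $t$ by $t^{-1}$. Since $f_n(t)=f_n(t^{-1})$, this gives $f_{n'}=\pm t^jf_n$. Both polynomials are symmetric and equal $1$ at $t=1$, so $f_{n'}=f_n$ and $n'=n$.
\end{proof}

This proves Theorem~\ref{thm:main}.

\begin{rem}[Other polynomials]
The same argument realizes $\Lambda/(f)$ as $\pi_2$ of the complement of a 3-knot with four critical points, for every $f\in\Lambda$ with $f(t)=f(t^{-1})$ and $f(1)=f(-1)=1$. Indeed, $(1+t)p_m$ is symmetric, has leading term $t^m$, and vanishes at $t=-1$. By induction on the degree, $1-f=\sum_m n_m(1+t)p_m$ for some integers $n_m$. Setting $t=1$ gives $\sum_m mn_m=0$. So $\prod_m\tau_m^{n_m}$ fixes $\mu$, and we may use it in place of $\varphi^n$.
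\end{rem}

\subsection{Knotted handlebodies}\label{sub:handlebodies}

The passage from knots to handlebodies, and from genus one to higher genus, follows \cite{HKM} and \cite[Subsection~5.3]{KNT}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $g=1$, take the solid tori $\varphi^nH$. They all have boundary $T$ and meridian $\mu$. Their push-ins are the lower halves of the knots $Y_n$, whose upper halves do not depend on $n$. An isotopy rel.\ $\partial$ between two of them, in $S^4$ or in $B^5$, gives a diffeomorphism of the lower hemisphere that fixes the equator and carries one push-in to the other. Extending it by the identity gives a homeomorphism of knot complements, which contradicts Theorem~\ref{thm:knots}.

Now let $g>1$. Near $T$ the twists only rotate $z$, and this preserves $H$. So there is a small 4-ball about a point of $T$ in which every $\varphi^nH$ coincides with $H$, and $\sigma\tau_1H$ coincides with $\sigma H$. There the two solid tori are the two sides of $T$ in a 3-ball $B\subset\{x=0\}$. Add $g-1$ unknotted tubes to $T$ inside $B$, and change the two sides accordingly. This turns $\varphi^nH$ and $\sigma\tau_1H$ into genus $g$ handlebodies with a common boundary. The change is the same for all $n$, so the handlebodies obtained from the $\varphi^nH$ still have the same compressing curves. The union of the two new push-ins differs from $Y_n$ only in being the graph of a different function over $B$. A vertical homeomorphism of $S^5$ carries one graph to the other, so the argument for $g=1$ applies again.
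\end{proof}

\begin{thebibliography}{KNT26}

\bibitem[Art26]{Art}
E.~Artin, \emph{Zur Isotopie zweidimensionaler Fl\"achen im $R_4$}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1926), 174--177.

\bibitem[BG21]{BG}
R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[Glu62]{Glu}
H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[Gor76]{Gor}
C.~McA. Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. \textbf{51} (1976), 585--596.

\bibitem[HKM21]{HKM}
M.~Hughes, S.~Kim, and M.~Miller, \emph{Knotted handlebodies in the 4-sphere and 5-ball}, arXiv:2111.13255.

\bibitem[KNT26]{KNT}
S.~Kim, G.~Nahm, and A.~Tatsuoka, \emph{Knotting and linking in 4 and 5 dimensions from barbell diffeomorphisms}, arXiv:2603.20130.

\bibitem[Kui84]{Kui}
N.~H. Kuiper, \emph{Geometry in total absolute curvature theory}, Perspectives in Mathematics, Birkh\"auser, Basel, 1984, 377--392.

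\bibitem[Mon83]{Mon}
J.~M. Montesinos, \emph{On twins in the four-sphere. I}, Quart. J. Math. Oxford Ser. (2) \textbf{34} (1983), 171--199.

\bibitem[Sch85]{Sch}
M.~Scharlemann, \emph{Smooth spheres in $\RR^4$ with four critical points are standard}, Invent. Math. \textbf{79} (1985), 125--141.

\end{thebibliography}

\end{document}
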